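\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\QED}{\hfill Q.E.D.\medskip}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{ass}[teo]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\title[The structure theorem for canonical projections]
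{An Elementary Proof of the Structure Theorem for Canonical Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The search for equations of canonical surfaces in $\PP^3$ goes back to
Enriques [1949]. Catanese [1984] showed that the regular ones are described by
symmetric matrices of polynomials. Catanese and Schreyer [2002, Theorem 2.9]
then covered the irregular ones, replacing the matrix by a map of vector
bundles. This note gives a short and elementary proof of their theorem, which
reads as follows.

\medskip\noindent
{\bf Theorem \ref{main}.} {\it
Let $\varphi:S\to Y\subset\PP^3$ be a good birational canonical projection of
a surface with invariants $K^2,p_g,q$, and put
\begin{equation}\label{E}
E=(K^2-q+p_g-9)\,\sO(-2)\oplus q\,\Omega^1(-1)\oplus(p_g-4)\,\Omega^2 .
\end{equation}
Then $\varphi_*\sO_S$ is the cokernel of a map
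$\alpha:(\sO\oplus E)^*(-5)\to\sO\oplus E$ with these properties:
\begin{itemize}
\item[(i)] it is symmetric;
\item[(ii)] its determinant is an irreducible polynomial, with zero locus $Y$;
\item[(iii)] the ring condition holds, so that $\sF=\coker\alpha$ is an
$\sO_Y$-algebra;
\item[(iv)] the surface $\Spec\sF$ has no singularities other than rational
double points.
\end{itemize}
Conversely, if $E$ has the shape \eqref{E} and $\alpha$ has properties
{\rm (i)--(iv)}, then $X=\Spec\sF$ is the canonical model of a minimal surface
$S$ of general type, and $S\to X\to Y$ is a good birational canonical
projection.}

\medskip
Here the \emph{ring condition} is the equality $I_r(\alpha)=I_r(\alpha')$,
where $r$ is the rank of $E$, $\alpha'$ is the component of $\alpha$ with
values in $E$, and $I_r$ is the ideal sheaf of $r\times r$ minors.

The original proof writes down the Beilinson complex of $\varphi_*\sO_S(2)$,
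identifies some of its differentials, and cancels terms to reach a resolution
of length one. It next shows, by a nilpotence argument on the blocks of this
resolution, that every lift of an isomorphism is an isomorphism. The resolution
is then symmetrized up to a sign, and birationality fixes the sign. The ring
condition is treated through periodic resolutions and duality for the
conductor. Canonaco [2006] extended the theorem to weighted projective spaces
by the same strategy.

These steps can all be avoided. For a coherent sheaf $\sG$ on $\PP^3$, set
$$\bH(\sG)=\bigoplus_{m=-1}^{2}\ \bigoplus_{i}\HH^i(\sG(m)).$$
Let $F=\sO\oplus E$ and $\sF=\varphi_*\sO_S$. Our starting point is that
$\bH(F)$ has exactly half the dimension of $\bH(\sF)$. It is easy to find a map
$p:F\to\sF$ which is injective on $\bH$. One dimension count then shows that
\emph{every} such $p$ is surjective, with kernel given by a symmetric map
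$F^*(-5)\to F$. No spectral sequence, derived category or homotopy is used.
Birationality is not used either: the symmetric resolution exists for $\varphi$
of any degree, as long as $Y$ is not a quadric.

The closest earlier argument is that of Casnati and Catanese [1997] for
quadratic sheaves, modelled on Walter [1996]; see also Eisenbud, Popescu and
Walter [2001] and Kuznetsov [2021]. We borrow three ideas from it: the bundle
should carry half of the cohomology, the symmetric form should be lifted to the
bundle, and an injection on cohomology is bijective by duality. (The second
idea goes back to Dixon [1902].) Casnati and Catanese need the Horrocks
correspondence and a minimal set of generators to build their bundle and to
identify the kernel. That bundle has unspecified line bundle summands, and it
has no $\HH^2$ in any twist, so it differs from $F$ when $p_g>4$. What is new
here is to halve all the cohomology of four twists, instead of the intermediate
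cohomology of all twists, and to work with an extension of $\sF$ instead of the
kernel of $p$. This gives the bundle \eqref{E} directly, with no need to know
generators of $\sF$ beforehand.

The meaning of the ring condition was found by Catanese [1984], and extended by
Mond and Pellikaan [1989] and by de Jong and van Straten [1990]. We prove the
case we need from the classical fact that the adjugate matrix has rank one
along $Y$ (cf.\ Kleiman and Ulrich [1997, Lemma 2.4]). No novelty is claimed
for this part, nor for the standard Lemma \ref{four}, which expresses the fact
that four consecutive line bundles generate the derived category of $\PP^3$
(cf.\ Beilinson [1978]).

Section 2 contains the whole proof. Section 3 adds two remarks which the proof
does not use.

\bigskip
\begin{center} NOTATION AND STANDARD FACTS \end{center}
\medskip

\noindent
We work over $\C$, and write $\sO$, $\Omega^j$ for the usual sheaves on
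$\PP^3=\PP(V)$.

\noindent
$S$ is a minimal surface of general type, $\pi:S\to X$ is the map to its
canonical model, and $P_2=h^0(2K_S)$.

\noindent
A \emph{good canonical projection} $\varphi:S\to Y=\varphi(S)\subset\PP^3$ is
the morphism defined by a four-dimensional subspace $V^*\subset\HH^0(K_S)$
without base points. It factors as $\psi\circ\pi$, where $\psi$ is finite and
$\psi^*\sO(1)=\omega_X$.

\noindent
A map $\alpha:F^*(-5)\to F$ is \emph{symmetric} if it equals
$\alpha^t:=\alpha^*(-5)$.

\medskip
Besides Serre duality, we use the following textbook facts (see Barth, Peters
and Van de Ven [1984], Hartshorne [1977], and Okonek, Schneider and Spindler
[1980]).
\begin{itemize}
\item[(A)] $\HH^i(2K_S)=0$ for $i>0$, so that $P_2=K^2+1-q+p_g$. The canonical
model has only rational double points. The minimal resolution $\pi:S\to X$ of
any surface with only such singularities satisfies $\pi^*\omega_X=\omega_S$,
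$\pi_*\sO_S=\sO_X$ and $R^1\pi_*\sO_S=0$.
\item[(B)] For $j=1,2,3$ there are Koszul sequences
\begin{equation}
0\to\Omega^j\to\Lambda^jV^*\otimes\sO(-j)\to\Omega^{j-1}\to0. \tag{$K_j$}
\end{equation}
For $0\le j,k\le3$, the group $\HH^i(\Omega^j(j-k))$ is $\C$ if $i=j=k$, and is
zero otherwise (Bott's formula).
\item[(C)] If $\psi$ is a finite morphism from a Cohen--Macaulay surface $X$ to
$\PP^3$, then $\psi_*\omega_X\cong\sExt^1(\psi_*\sO_X,\sO(-4))$. This is needed
only for the converse.
\end{itemize}

\section{Symmetric presentations and the ring condition}

We begin with the reason why four twists are enough.

\begin{lem}\label{four}
A map $u$ of coherent sheaves on $\PP^3$ is an isomorphism if $\bH(u)$ is one.
\end{lem}

\Proof
Call a vector bundle $B$ admissible if $u\otimes{\rm id}_B$ is bijective on all
cohomology groups. By the five lemma, a quotient of an admissible bundle by an
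admissible subbundle is admissible. Suppose that $\sO(m-4)=\Omega^3(m)$,
$\sO(m-3)$, $\sO(m-2)$ and $\sO(m-1)$ are admissible. Then
$(K_3),(K_2),(K_1)$ show in turn that so are $\Omega^2(m)$, $\Omega^1(m)$ and
$\sO(m)$. By induction $u(m)$ is bijective on global sections for all $m\ge-1$,
and hence $u$ is an isomorphism.
\QED

Fix a good canonical projection $\varphi$, of any degree, subject to the
following

\begin{ass}\label{noquadric}
No quadric contains $Y$; that is, $\Sym^2V^*$ injects into $\HH^0(2K_S)$.
\end{ass}

\noindent
This is automatic for birational $\varphi$, because $S$ is not rational. Put
$\sF=\varphi_*\sO_S=\psi_*\sO_X$ and
$$F=\sO\oplus E=\sO\oplus(P_2-10)\,\sO(-2)\oplus q\,\Omega^1(-1)
\oplus(p_g-4)\,\Omega^2 .$$
By (A) we have $\HH^i(\sF(m))=\HH^i(S,mK_S)$. Thus (A), (B) and Serre duality
on $S$ give the following tables; the rows $i=3$ are zero.
$$
\begin{array}{c|cccc}
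\multicolumn{5}{c}{h^i(\sF(m))}\\[2pt]
m&-1&0&1&2\\ \hline
i=2&P_2&p_g&1&0\\
i=1&0&q&q&0\\
i=0&0&1&p_g&P_2
\end{array}
\qquad\quad
\begin{array}{c|cccc}
\multicolumn{5}{c}{h^i(F(m))}\\[2pt]
m&-1&0&1&2\\ \hline
i=2&0&p_g-4&0&0\\
i=1&0&0&q&0\\
i=0&0&1&4&P_2
\end{array}
$$
Moreover $\HH^i(F^*(m-5))$ is dual to $\HH^{3-i}(F(1-m))$, and $m\mapsto1-m$
permutes our four twists. So $\bH(F^*(-5))$ is dual to $\bH(F)$. With
$N=P_2+p_g+q+1$ we get
\begin{equation}\label{half}
\dim\bH(\sF)=2N,\qquad \dim\bH(F)=\dim\bH(F^*(-5))=N.
\end{equation}

\begin{lem}\label{p}
There is a map $p:F\to\sF$ such that $\bH(p)$ is injective.
\end{lem}

\Proof
On $\sO$ let $p$ be the unit of $\sF$. On $(P_2-10)\,\sO(-2)$ let it be given by
a basis of a complement of $\Sym^2V^*$ in $\HH^0(\sF(2))$. This gives
injectivity on the row $i=0$.

The remaining entries are $q\,\HH^1(\Omega^1)$ and $(p_g-4)\,\HH^2(\Omega^2)$.
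Let $\epsilon_1\in\HH^1(\Omega^1)$ be the class of the extension $(K_1)$, and
let $\epsilon_2\in\HH^2(\Omega^2)$ be the Yoneda product of $(K_2)$ and
$(K_1)$. Since $\HH^1(\sF(2))=0$, these two extensions give exact sequences
\begin{gather*}
\Hom(\Omega^1,\sF(1))\to\HH^1(\sF(1))\to0,\\
\Hom(\Omega^2,\sF)\to\Ext^1(\Omega^1,\sF)\to0,\\
\Ext^1(\Omega^1,\sF)\to\HH^2(\sF)\to V\otimes\HH^2(\sF(1))\cong\C^4 .
\end{gather*}
By the first, there are $q$ maps $\Omega^1\to\sF(1)$ which carry $\epsilon_1$ to
linearly independent classes. By the other two, there are $p_g-4$ maps
$\Omega^2\to\sF$ which do the same for $\epsilon_2$. Take these as the
remaining components of $p$.
\QED

\begin{lem}\label{ext}
$\Ext^1(F\otimes F,\sO(-5))=0$.
\end{lem}

\Proof
The dual space is $\HH^2(F\otimes F(1))$, and the summands of $F(1)$ are
$\sO(\pm1)$, $\Omega^1$ and $\Omega^2(1)$. The table shows that
$\HH^2(F(\pm1))=0$ and that $F(-1)$ has no cohomology. Hence $(K_1)$ and
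$(K_2)$ give
$$\HH^2(F\otimes\Omega^1)\cong\HH^1(F)=0,\qquad
\HH^2(F\otimes\Omega^2(1))\cong\HH^1(F\otimes\Omega^1(1)).$$
By $(K_1)$ and $\HH^1(F)=0$, the last group is the cokernel of
$V^*\otimes\HH^0(F)\to\HH^0(F(1))$. This map is onto, since all sections of
$F(1)$ lie in the summand $\sO(1)$.
\QED

\begin{prop}\label{sym}
Any $p$ as in Lemma \ref{p} fits into an exact sequence
$$0\to F^*(-5)\xrightarrow{\ \alpha\ }F\xrightarrow{\ p\ }\sF\to0$$
in which $\alpha$ is symmetric.
\end{prop}

\Proof
By Serre duality, $\Ext^1(\sF,\sO(-5))$ is dual to $\HH^2(\sF(1))\cong\C$. So
there is an extension
$$0\to\sO(-5)\to\sC\xrightarrow{\ \sigma\ }\sF\to0$$
whose connecting map $\partial:\HH^2(\sF(1))\to\HH^3(\sO(-4))$ is bijective.

Use the multiplication of $\sF$ to form the map $F\otimes F\to\sF$,
$y\otimes z\mapsto p(y)p(z)$. By Lemma \ref{ext} it lifts to
$b:F\otimes F\to\sC$. Replacing $b(y,z)$ by $\frac12(b(y,z)+b(z,y))$, we may
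take $b$ symmetric. Now define
\begin{gather*}
\sG=\{(x,\ell)\in\sF\oplus\sHom(F,\sC)\ :\ \sigma\circ\ell=x\cdot p\},\\
u:F\to\sG,\qquad u(y)=\bigl(p(y),\,b(y,-)\bigr).
\end{gather*}
Since $F$ is locally free, the first projection gives an exact sequence
\begin{equation}\label{G}
0\to F^*(-5)\xrightarrow{\ \iota\ }\sG\to\sF\to0,\qquad\iota(\xi)=(0,\xi).
\end{equation}

We claim that $u$ is an isomorphism. Let
$\delta:\bH(\sF)\to\bH(F^*(-5))$ be the connecting map of \eqref{G}. The
evaluation $\sG\otimes F\to\sC$, $(x,\ell)\otimes y\mapsto\ell(y)$, restricts
to the contraction $F^*(-5)\otimes F\to\sO(-5)$, and induces
$x\otimes y\mapsto x\,p(y)$ on the quotients. Connecting maps are compatible
with cup products, so
$$\langle\delta x,y\rangle=\pm\,\partial\bigl(x\cup p(y)\bigr)
\quad\text{for }x\in\HH^i(\sF(m)),\ y\in\HH^{2-i}(F(1-m)).$$
If $y\in\bH(F)$ is orthogonal to the image of $\delta$, Serre duality on $S$
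therefore gives $p(y)=0$, and so $y=0$. Thus $\delta$ is onto, and the
cohomology sequences of \eqref{G} reduce to
$$0\to\bH(\sG)\to\bH(\sF)\to\bH(F^*(-5))\to0 .$$
By \eqref{half}, $\dim\bH(\sG)=N=\dim\bH(F)$. The map $\bH(u)$ is injective,
because $p$ factors through $u$. Hence it is bijective, and Lemma \ref{four}
proves the claim.

With $\alpha=u^{-1}\iota$, the sequence \eqref{G} becomes the required one. The
identity $u\alpha=\iota$ says that $b(\alpha\xi,y)=\langle\xi,y\rangle$ for
local sections $\xi$ of $F^*(-5)$ and $y$ of $F$. Consequently
$\langle\xi,\alpha\eta\rangle=b(\alpha\xi,\alpha\eta)$ is symmetric in $\xi$
and $\eta$.
\QED

We turn to the ring condition. Recall that the cokernel of a nonsingular square
matrix over a discrete valuation ring has length equal to the valuation of the
determinant.

\begin{prop}[Catanese {[1984]}]\label{RC}
Let $E$ be a vector bundle of rank $r$ on $\PP^3$, and let
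$\alpha:(\sO\oplus E)^*(-5)\to\sO\oplus E$ be symmetric, with irreducible
determinant $f$ and $Y=\{f=0\}$. The following are equivalent:
\begin{itemize}
\item[(1)] $\coker\alpha$ has a structure of commutative $\sO_Y$-algebra whose
unit is the image of $1\in\HH^0(\sO)$;
\item[(2)] $I_r(\alpha)=I_r(\alpha')$.
\end{itemize}
The structure is then unique, and makes $\coker\alpha$ a subalgebra of the
function field $\C(Y)$.
\end{prop}

\Proof
Expansion along the first row shows that both ideals contain $f$, so we may
compare them on $Y$. Work on an affine open set $\Spec R$ which meets $Y$ and
trivializes $E$ and $\sO(1)$. Put $A=R/(f)$. Let $M=\coker\alpha$, with
generators $e_0,\dots,e_r$, where $e_0$ comes from $\sO$. Let $\beta$ be the
adjugate matrix of $\alpha$; it is symmetric, and
$\alpha\beta=\beta\alpha=f$.

Thus $M$ is an $A$-module and $\beta$ induces a map $M\to A^{r+1}$. This map is
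injective, since $\beta v=fw$ implies $v=\alpha w$. As $M$ has length one at
the generic point of $Y$, the symmetric matrix $\beta$ has rank one over
$\C(Y)$. We can therefore write
$$\beta_{ij}|_Y=c\,t_it_j\qquad\text{with } c,t_0,\dots,t_r\in\C(Y),\ c\ne0,$$
and $e_j\mapsto t_j$ identifies $M$ with $\sum At_j\subset\C(Y)$. Up to sign,
the $r\times r$ minors of $\alpha$ are the $\beta_{ij}$, and those of $\alpha'$
are the $\beta_{i0}$. So
$$I_r(\alpha)A=c\,M\cdot M,\qquad I_r(\alpha')A=c\,t_0M .$$

Each of (1) and (2) forces $t_0\ne0$, so we may rescale to $t_0=1$. Then (2)
reads $M\cdot M=M$, which says that $M$ is a subalgebra of $\C(Y)$. On the
other hand, an $A$-bilinear product $*$ on $M$ with unit $1$ can only be the
product of $\C(Y)$. Indeed, for $x,y\in M$ and $x=a/s$ with $a,s\in A$, we have
$s(x*y)=a(1*y)=ay$. This proves the equivalence and the uniqueness locally, and
by uniqueness the local structures glue.
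\QED

\begin{teo}[Catanese and Schreyer {[2002]}]\label{main}
For a good birational canonical projection $\varphi$, the algebra
$\varphi_*\sO_S$ is the cokernel of a map
$\alpha:(\sO\oplus E)^*(-5)\to\sO\oplus E$, with $E$ as in \eqref{E}, which has
properties {\rm (i)--(iv)} of the introduction.

Conversely, for any $\alpha$ with these properties, $X=\Spec(\coker\alpha)$ is
the canonical model of a minimal surface $S$ of general type, and
$S\to X\to Y$ is a good birational canonical projection.
\end{teo}

\Proof
Take $p$ as constructed in Lemma \ref{p}, so that $p(1)=1$, and take $\alpha$
from Proposition \ref{sym}. Then (i) holds. The polynomial $\det\alpha$
vanishes exactly on the support $Y$ of $\sF$. Its order along $Y$ is the
generic length of $\sF$, which is $\deg\varphi=1$. This proves (ii). As $\sF$
is an $\sO_Y$-algebra with unit $p(1)$, Proposition \ref{RC} gives (iii), and
shows that $\alpha$ determines the given multiplication. Hence $\Spec\sF=X$,
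and (iv) follows from (A).

Conversely, let $\alpha$ have properties (i)--(iv), and put
$\sF=\coker\alpha$. By Proposition \ref{RC}, $X=\Spec\sF$ is integral and
$\psi:X\to Y$ is finite and birational. Since $\alpha$ is injective and
symmetric, (C) gives an $\sO_Y$-linear isomorphism
$$\psi_*\omega_X\cong\sExt^1(\sF,\sO(-4))=(\coker\alpha^t)(1)=\sF(1).$$
It is even $\sF$-linear, because both sides are torsion free on $Y$ and
$\sF\subset\C(Y)$. So $\omega_X\cong\psi^*\sO(1)$, which is ample.

Let $\pi:S\to X$ be the minimal resolution and put $\varphi=\psi\circ\pi$. By
(iv) and (A), $\omega_S=\pi^*\omega_X\cong\varphi^*\sO(1)$. This is nef and
big, so $S$ is minimal of general type. Its canonical model is
$\Proj\bigoplus_m\HH^0(\omega_X^{\otimes m})=X$. The coordinates of $\PP^3$
pull back to four canonical sections without common zero. These are linearly
independent because $Y$, being birational to $S$, is not a plane. Thus
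$\varphi$ is a good birational canonical projection.
\QED

\section{Uniqueness and numerical invariants}

\begin{rmk}
The projection determines $\alpha$ up to congruence. Let
$\alpha_1,\alpha_2:F^*(-5)\to F$ be symmetric, with cokernel maps
$p_1,p_2:F\to\sF$. By \eqref{half} and the cohomology sequences, both
$\bH(p_i)$ are injective. Lemma \ref{ext} gives $p_2=p_1g$ for an endomorphism
$g$ of $F$, which is invertible by Lemma \ref{four}. The maps $g\alpha_2g^t$
and $\alpha_1$ have the same image, so $g\alpha_2g^t=\alpha_1h$ for an
automorphism $h$ of $F^*(-5)$. Symmetry gives $\alpha_1h=h^t\alpha_1$. If $s$
is a square root of $h$ in the finite-dimensional algebra $\C[h]$, then
$g\alpha_2g^t=s^t\alpha_1s$.
\end{rmk}

\begin{rmk}
In the converse, the invariants of $S$ can be read off from $\alpha$. The
summands $\sO,\sO(-2),\Omega^1(-1),\Omega^2$ contribute $5,1,1,-1$ to the
degree of $\det\alpha$, so $K_S^2=\deg Y$ is the integer $K^2$ of \eqref{E}.
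Twisting the resolution of $\sF$ by $1$ gives
$$0\to V^*\to\HH^0(K_S)\to\C^{p_g-4}\xrightarrow{\ \gamma\ }\C^q
\to\HH^1(K_S)\to0,$$
where $\gamma$ is the constant block $(p_g-4)\,\Omega^1(-1)\to q\,\Omega^1(-1)$
of $\alpha$. Hence $S$ has the prescribed $p_g$ and $q$ exactly when
$\gamma=0$. This holds for the minimal maps in the formulation of Canonaco
[2006], and for the maps of Proposition \ref{sym}.
\end{rmk}

\begin{thebibliography}{AAAAAA}

\bibitem[B-P-V]{BPV} W. Barth, C. Peters, A. Van de Ven, ``Compact complex
surfaces'', Springer (1984).

\bibitem[Bei]{Bei} A. Beilinson, ``Coherent sheaves on $\PP^n$ and problems of
linear algebra'', Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem[Can]{Can} A. Canonaco, ``The Beilinson complex and canonical rings of
irregular surfaces'', Mem. Amer. Math. Soc. 183 (2006); arXiv:math/0610731.

\bibitem[C-C]{CC} G. Casnati, F. Catanese, ``Even sets of nodes are bundle
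symmetric'', J. Differential Geom. 47 (1997), 237--256.

\bibitem[Cat]{Cat} F. Catanese, ``Commutative algebra methods and equations of
regular surfaces'', Springer L.N.M. 1056 (1984), 68--111.

\bibitem[C-S]{CS} F. Catanese, F.-O. Schreyer, ``Canonical projections of
irregular algebraic surfaces'', arXiv:math/0207253 (2002).

\bibitem[Di]{Di} A. C. Dixon, ``Note on the reduction of a ternary quantic to a
symmetrical determinant'', Proc. Camb. Phil. Soc. 11 (1902), 350--351.

\bibitem[E-P-W]{EPW} D. Eisenbud, S. Popescu, C. Walter, ``Lagrangian
subbundles and codimension 3 subcanonical subschemes'', Duke Math. J. 107
(2001), 427--467.

\bibitem[En]{En} F. Enriques, ``Le superficie algebriche'', Zanichelli (1949).

\bibitem[Har]{Har} R. Hartshorne, ``Algebraic geometry'', Springer G.T.M. 52
(1977).

\bibitem[dJ-vS]{dJvS} T. de Jong, D. van Straten, ``Deformations of the
normalization of hypersurfaces'', Math. Ann. 288 (1990), 527--547.

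\bibitem[K-U]{KU} S. Kleiman, B. Ulrich, ``Gorenstein algebras, symmetric
matrices, self-linked ideals, and symbolic powers'', Trans. Amer. Math. Soc.
349 (1997), 4973--5000.

\bibitem[Kuz]{Kuz} A. Kuznetsov, ``Quadric bundles and hyperbolic
equivalence'', arXiv:2108.01546 (2021).

\bibitem[M-P]{MP} D. Mond, R. Pellikaan, ``Fitting ideals and multiple points
of analytic mappings'', Springer L.N.M. 1414 (1989), 107--161.

\bibitem[O-S-S]{OSS} C. Okonek, M. Schneider, H. Spindler, ``Vector bundles on
complex projective spaces'', Birkh\"auser (1980).

\bibitem[Wa]{Wa} C. Walter, ``Pfaffian subschemes'', J. Algebraic Geom. 5
(1996), 671--704.

\end{thebibliography}
\end{document}
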